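\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\mF}{\mathbb F}
\newcommand{\mG}{\mathbb G}
\newcommand{\mV}{\mathbb V}
\newcommand{\Gr}{{\mathcal G r}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eg}{{}^e\mathfrak g}
\newcommand{\eW}{{}^eW}
\newcommand{\eB}{{}^e\!B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\tW}{\widetilde W}
\newcommand{\bphi}{\bar\varphi}

\begin{document}

\title{Leading forms and the equations of symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a symmetric variety whose monoid of spherical weights is quadratic. Chiriv\`\i, Littelmann and Maffei derived a standard monomial theory and equations for $\mk[G/H]$ from the Pl\"ucker relations of a Kac--Moody Grassmannian. We give a short proof of their theorem. A count of roots identifies the ring of leading forms of $\mk[G/H]$ with the coordinate ring of an affine open subset of a Schubert variety, and the basis and the relations lift from there.
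\end{abstract}

\maketitle

The purpose of this paper is to give a short proof of the theorem of Chiriv\`\i, Littelmann and Maffei \cite{CLM} on the equations of symmetric varieties. The method is to compare the symmetric variety with a Schubert variety through leading forms.

Let $G$ be a semisimple group over an algebraically closed field $\mk$ of characteristic zero. Let $\sigma$ be an involution of $G$ such that the Lie algebra $\mathfrak g$ has no proper nonzero $\sigma$-stable ideal, and let $H=G^\sigma$. The ring $A=\mk[G/H]$ is a multiplicity free sum $\bigoplus_{\lambda\in\Omega^+}V_\lambda^*$ over a monoid $\Omega^+$ of dominant weights. We assume throughout that $\Omega^+$ is \emph{quadratic}. This means that it is free, with basis $\eps_1,\dots,\eps_\ell$, and that an element of $\Omega^+$ lying below some $\eps_i+\eps_j$, in the dominance order of the restricted root system, is a sum of at most two basis elements. Put $\mV^*=V_{\eps_1}^*\oplus\dots\oplus V_{\eps_\ell}^*\subset A$.

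The weight $\eps_1$ determines an extension of the Dynkin diagram of $G$ by one node, and hence a Kac--Moody Grassmannian $\Gr\subset\mathbb P(Z)$ with homogeneous coordinate ring $\Gamma$. The path basis $\mF$ of $Z^*$ comes with an order, a least element $f_0$, and a Pl\"ucker relation $R_{f,f'}$ for each pair of elements that are not comparable. In \cite{CLM} one finds a $G$-stable Schubert variety $\Sch\subset\Gr$ and a $G$-equivariant ring homomorphism $\varphi:\Gamma\to A$; we construct both below. Let $\mF_0$ consist of the elements $f\ne f_0$ of $\mF$ that do not vanish on $\Sch$. Put $g_f=\varphi(f)$, and give $\mG=\{g_f: f\in\mF_0\}$ the order of $\mF_0$. Substituting in $R_{f,f'}$, for each variable $p$, an expression of $\varphi(p)$ as a polynomial in $\mG$ gives a polynomial $\hat R_{f,f'}$ (see \S\ref{ssec:relations}).

\begin{teo*}\hfill
\begin{enumerate}[\indent i)]
\item The standard monomials in $\mG$ form a basis of $\mk[G/H]$.
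\item The $\hat R_{f,f'}$, for $f,f'\in\mF_0$ not comparable, are straightening relations, and they generate the ideal of relations among the elements of $\mG$.
\item There is a $G$-submodule of $Z^*$ which $\varphi$ maps isomorphically onto $\mV^*$, and $\mF$ can be chosen so that $\mF_0$ is a basis of it. Then $\mG$ is a basis of $\mV^*$.
\end{enumerate}
\end{teo*}

This combines the two theorems in the introduction of \cite{CLM}. There the compatibility in iii) is attributed to the path basis itself. For Levi stable Schubert varieties in general it can fail \cite[Remark 3]{CM2}, so we do not assume it. We obtain it by a unitriangular change of basis, which is the identity if the compatibility already holds. Parts i) and ii) are proved both for the path basis and for the modified one.

The argument runs as follows. The map $\varphi$ is evaluation at the formal points $g\exp(h)z$, where $z\in Z$ is a highest weight vector and $h\in V_{\eps_1}$ is fixed by $H$. For a suitable grading of $\mk[G]$, passing to leading forms replaces $h$ by its top component $y$. This component is a sum of $\ell$ root vectors belonging to commuting copies of $\mathfrak{sl}_2$, so $\exp(y)z$ is an explicit point of $\Sch$. Evaluation on its orbit maps the coordinate ring of $\Sch\cap\{f_0\neq0\}$ onto the ring of leading forms of $A$, and a count of roots gives $\dim\Sch\le\dim G/H$. This proves the next statement, from which the first theorem follows by lifting.

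\begin{teo*}
The ring of leading forms of $\mk[G/H]$ is $G$-equivariantly isomorphic to the coordinate ring of the affine variety $\Sch\cap\{f_0\ne0\}$.
\end{teo*}

The closest earlier work is the following.
\begin{enumerate}
\item[-] The objects $\Gr$, $\Sch$, $\varphi$, the degree on $\Omega^+$, and the substitution and monomial order of \S\ref{ssec:relations} all come from \cite{CLM}. The proof there extends $\sigma$ to the Kac--Moody algebra and develops its restricted Weyl group. It then has three main steps: a bound on the spherical submodules of $Z^*$, the decomposition of the sections on $\Sch$ by the branching rule for paths, and a nonvanishing theorem resting on the projective normality of complete symmetric varieties \cite{CM1}.
\item[-] Chiriv\`\i\ and Maffei \cite{CM2} found a gap in that proof, caused by the compatibility discussed above, and repaired it in a general framework \cite[Theorem 8]{CM2}. The outcomes of the three steps are among the hypotheses of that framework. In both papers a degeneration of $G/H$ is deduced from the standard monomial theory. Here the degeneration is proved first, and none of the three steps is needed.
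\item[-] The cases $SL(n)$ and $Sp(2n)$ go back to \cite{DEP} and \cite{DC}. The model for the second theorem is the description of determinantal varieties as open subsets of Schubert varieties \cite{LS}.
\item[-] Filtering by highest weights is Popov's method of contraction \cite{Po}, and comparing an orbit with its cone of leading forms goes back to Borho and Kraft \cite{BK}. The commuting copies of $\mathfrak{sl}_2$ are an analogue of Harish-Chandra's strongly orthogonal roots \cite{HC}.
\end{enumerate}
No result proved in \cite{CLM} or \cite{CM2} is assumed. We use the classical structure theory of symmetric varieties, basic Kac--Moody theory, and the standard monomial theory of Schubert varieties, which is already needed to state the theorem.

Section \ref{sec:weights} sets up coordinates on the spherical weights and defines leading forms. Section \ref{sec:grass} introduces $\Gr$ and recalls its standard monomial theory. In Section \ref{sec:schubert} we compute $y$ and bound the dimension of $\Sch$. The two theorems are proved in Section \ref{sec:equations}, and Section \ref{sec:finite} records the explicit form they take in type $\mathsf A$.

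\section{Spherical weights and leading forms}\label{sec:weights}

This section concerns $G/H$ alone. We replace $G$ by its simply connected cover and $H$ by its preimage.

\subsection{Classical facts}
Let $S$ be maximal among the tori on which $\sigma$ acts by inversion; its dimension is $\ell$. Let $T\supset S$ be a maximal torus, with Lie algebra $\mathfrak t$, root system $\Phi$ and Weyl group $W$. For $\alpha\in\Phi$ put $\tal=\alpha-\sigma\alpha$. The nonzero $\tal$ form the irreducible restricted root system $\tPhi$, with Weyl group $\tW$. Choose $\Phi^+$, with simple roots $\Delta$, so that $\sigma\alpha<0$ whenever $\alpha>0$ and $\tal\neq0$. The nonzero $\tal$ with $\alpha$ positive, respectively simple, are the positive restricted roots, respectively the simple ones $\tal_1,\dots,\tal_\ell$. Let $(\ ,\ )$ be a positive multiple of the Killing form. If $\sigma\mu=-\mu$, then $(\mu,\tal)=2(\mu,\alpha)$.

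Let $\Omega$ be the lattice of characters of $T$ that are trivial on $T\cap H$. We use the following facts; see \cite{Vu}, \cite[\S4]{Ri} and \cite[\S26]{Ti}.
\begin{enumerate}[\indent(H1)]
\item $\Omega^+$ is the set of dominant elements of $\Omega$. For $\lambda\in\Omega^+$ the space $V_\lambda^H$ is a line $\mk h_\lambda$, and the component of $h_\lambda$ of weight $\lambda$ is nonzero.
\item $\sigma=-1$ on $\Omega$, so $\Omega$ restricts injectively to $S$. It lies between the root lattice and the weight lattice of $\tPhi$.
\item Each element of $\tW$ is induced by an element of $W$, and also by an element of the normalizer $N_H(S)$.
\item $\dim G/H=\ell+\#\{\alpha\in\Phi^+:\tal\ne0\}$.
\end{enumerate}

\subsection{Coordinates on $\Omega$}
The quadratic hypothesis enters only through the next lemma. The first paragraph of its proof follows the classification in \cite[\S1.2]{CLM}.

\begin{lem}\label{lem:coord}
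There are a basis $e_1,\dots,e_\ell$ of $\Omega$, a scaling of $(\ ,\ )$ and a number $c$ with $0\le c<2/\ell$ such that:
\begin{enumerate}[\indent i)]
\item the $\eps_i=e_1+\dots+e_i$ form the basis of $\Omega^+$, and $\tW$ contains all permutations of the $e_i$;
\item $(e_i,e_j)=2\delta_{ij}-c$ and $(e_1,\tal_i)=2\delta_{1i}$;
\item the $e_a-e_b$ with $a<b$ are positive restricted roots, their doubles are not restricted roots, and every other positive restricted root $\rho$ has $(\rho,e_j)\ge0$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The basis of $\Omega^+$ spans the dominant cone of $\tPhi$, so it consists of multiples $c_j\tilde\omega_j$ of the fundamental weights. If $\tPhi$ is of type $\mathsf{BC}$, its root and weight lattices coincide. Suppose that $\tPhi$ is reduced. Since $\tal_i\in\Omega$, the integer $c_j$ divides $\langle\tal_i,\tal_j^\vee\rangle$ for all $i$. So if some $c_j>1$, the type is $\mathsf B_\ell$ with $\ell\ge1$, and $\Omega$ is the root lattice. If all $c_j=1$, the quadratic condition for $2\tilde\omega_i-\tal_i$ gives $\sum_{j\ne i}|\langle\tal_i,\tal_j^\vee\rangle|\le2$ for all $i$. This leaves $\mathsf A_\ell$, and $\mathsf C_\ell$ with $\ell\ge2$.

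Now take the usual coordinates, in which $\tal_i=e_i-e_{i+1}$ for $i<\ell$. In types $\mathsf B$, $\mathsf C$, $\mathsf{BC}$ we take $c=0$, and the other positive roots are among the $e_a+e_b$, $e_a$, $2e_a$. In type $\mathsf A$ we take $c=2/(\ell+1)$; the other positive roots are the $e_a+\eps_\ell$, and $(e_a+\eps_\ell,e_j)=2\delta_{aj}$. All the assertions can be read off.
\end{proof}

\subsection{Leading forms}
Define the \emph{degree} of a weight $\mu$ of $T$ by
$$\deg\mu=(\mu,\eps_\ell)/(2-\ell c).$$
Then $\deg e_i=1$ and $\deg\eps_i=i$. Since $\eps_\ell$ is dominant, positive roots have nonnegative degree.

Grade $\mk[G]$ by giving degree $\deg\mu$ to the functions $a$ with $a(gt)=\mu(t)a(g)$ for $t\in T$. This grading by rational numbers is compatible with products and with left translations. Let $A_{\le n}$ be the space of functions in $A\subset\mk[G]$ with no component of degree $>n$, and let $\bar A_n$ be the space of their components of degree $n$. The \emph{ring of leading forms} is the $G$-stable subalgebra $\bar A=\bigoplus_n\bar A_n$ of $\mk[G]$.

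\begin{lem}\label{lem:gr}
We have $A_{\le n}=\bigoplus_{\deg\lambda\le n}V_\lambda^*$. Hence only degrees $n\in\mathbb N$ occur in $\bar A$, and
$$\bar A_n\simeq A_{\le n}/A_{\le n-1}\simeq\bigoplus_{\lambda\in\Omega^+,\ \deg\lambda=n}V_\lambda^*.$$
\end{lem}

\begin{proof}
The submodule $V_\lambda^*\subset A$ consists of the functions $g\mapsto\langle\xi,gh_\lambda\rangle$. The weights of $V_\lambda$ have degree at most $\deg\lambda$, and by (H1) this bound is attained in $h_\lambda$. So $V_\lambda^*\subset A_{\le n}$ if and only if $\deg\lambda\le n$. As $A$ is multiplicity free, the submodule $A_{\le n}$ is the sum of the $V_\lambda^*$ it contains.
\end{proof}

\section{The Grassmannian $\Gr$ and its standard monomials}\label{sec:grass}

In this section we define $\Gr$ and state what we use about its coordinate ring. For Kac--Moody groups and their Schubert varieties we refer to \cite{Ku}.

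\subsection{The Kac--Moody algebra}
Add to $\Delta$ a simple root $\alpha_0$, and extend the form by
$$(\alpha_0,\alpha_0)=2,\qquad(\alpha_0,\alpha)=-(e_1,\alpha)\quad\text{for }\alpha\in\Delta.$$
By Lemma \ref{lem:coord} ii), $(e_1,\alpha)$ is $1$ if $\tal=\tal_1$ and $0$ otherwise. So we obtain a symmetrizable generalized Cartan matrix, with $\langle\alpha_0,\alpha^\vee\rangle=-\langle\eps_1,\alpha^\vee\rangle$ and $\langle\alpha,\alpha_0^\vee\rangle\in\{0,-1\}$. It is the matrix of \cite{CLM}. Let $\eg\supset\mathfrak g$ be its Kac--Moody algebra, $\eW\supset W$ the Weyl group, and $\eB$ the Borel subgroup of the Kac--Moody group. The element
$$\delta=\alpha_0+e_1$$
is orthogonal to $\Phi$, hence fixed by $W$, and $(\delta,\delta)=c$.

Let $V\subset\eg$ be the sum of the root spaces whose root has $\alpha_0$-coefficient $-1$. As a $\mathfrak g$-module it is generated by $\eg_{-\alpha_0}$, a highest weight line of weight $\eps_1$. Thus $V\simeq V_{\eps_1}$, and its $T$-weight space of weight $\mu$ is $\eg_{\mu-\delta}$.

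Let $Z$ be the irreducible $\eg$-module whose highest weight is the fundamental weight $\omega_0$ of $\alpha_0$. A highest weight vector $z$ is fixed by $G$. The Grassmannian $\Gr$ is the orbit of $[z]\in\mathbb P(Z)$. With $Z^*$ the restricted dual, its homogeneous coordinate ring is $\Gamma=\mathsf S(Z^*)/I$, where $I\cap\mathsf S^m(Z^*)$ is the annihilator of the submodule of $Z^{\otimes m}$ generated by $z^{\otimes m}$. Let $Z_n^*$ be the dual of the sum of the weight spaces of $Z$ with weights in $\omega_0-n\alpha_0-\mathbb N\Delta$. This defines a $G$-stable grading of $\mathsf S(Z^*)$ and of $\Gamma$, which we call \emph{depth}. We write $n_f$ for the depth of a weight vector $f$.

For an extremal weight $\mu\in\eW\omega_0$, let $d(\mu)$ be the least length of an element of $\eW$ taking $\omega_0$ to $\mu$. The closure of the $\eB$-orbit of the line of weight $\mu$ is a Schubert variety. It is irreducible of dimension $d(\mu)$, and it is $G$-stable if $\mu|_{\mathfrak t}$ is antidominant.

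\subsection{Standard monomials}\label{ssec:smt}
Littelmann \cite{Li} constructed a basis $\mF$ of $Z^*$, made of weight vectors, with a transitive and antisymmetric relation $\le$. A monomial is \emph{standard} if its factors can be arranged in a chain for $\le$. The relation need not be reflexive, so a pair that is not comparable may have $f=f'$. By transitivity, every nonstandard monomial has two factors that are not comparable.

Let $\Sch$ be a Schubert variety, $\Gamma_\Sch$ its homogeneous coordinate ring, and $\mF(\Sch)$ the finite set of elements of $\mF$ that do not vanish on $\Sch$. The following facts are due to Littelmann, Lakshmibai--Littelmann--Magyar and Chiriv\`\i\ \cite{Li,LLM,Ch}.
\begin{enumerate}[\indent(S1)]
\item The standard monomials form a basis of $\Gamma$. The weight vector $f_0$ dual to $z$ belongs to $\mF$, and $f_0\le f$ for all $f\in\mF$.
\item The standard monomials in $\mF(\Sch)$ restrict to a basis of $\Gamma_\Sch$.
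\end{enumerate}
For $f,f'$ not comparable, let $P_{f,f'}$ be the expansion of $ff'$ in standard monomials. The \emph{Pl\"ucker relation} is $R_{f,f'}=ff'-P_{f,f'}\in I$. It is a weight vector, so it is homogeneous for the depth.
\begin{enumerate}
\item[(S3)] There is a monomial order $<_t$ on the monomials in $\mF(\Sch)$ such that, for $f,f'\in\mF(\Sch)$ not comparable, every monomial of $P_{f,f'}$ with both factors in $\mF(\Sch)$ is $<_t ff'$.
\item[(S4)] There is a monomial order $<'$ on the monomials in $\mF$ such that every monomial of every $P_{f,f'}$ is $<'ff'$, and $p<'f$ whenever $f\in\mF(\Sch)$ and $p\in\mF\smallsetminus\mF(\Sch)$.
\end{enumerate}
Here a monomial order is a total order, compatible with products, in which $1$ is least.

Property (S4) is used only in Proposition \ref{prp:adapt}. It is the usual straightening law \cite[Proposition 7.3]{LLM}, \cite{Ch} (see also \cite[\S5]{LL}), read as follows. The set $\mF$ is indexed by paths with directions in $\eW/W$, and $\mF(\Sch)$ by those whose directions are fixed points of $\Sch$. Choose any total order refining the Bruhat order. Compare monomials with equally many factors lexicographically, by the total time their paths spend in each direction, largest direction first; break ties lexicographically by the factors. The straightening law says that the monomials of $P_{f,f'}$ are larger than $ff'$. For (S4), let the refinement begin with the fixed points of $\Sch$ and reverse the comparison.

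\section{The vector $y$ and the Schubert variety $\Sch$}\label{sec:schubert}

The three lemmas of this section contain all the computations in the proof. Fix a nonzero $H$-fixed vector $h\in V$, and put $\beta_i=\delta-e_i$ for $i=1,\dots,\ell$. By (H3) the $\beta_i$ are $W$-conjugate to $\beta_1=\alpha_0$. So they are positive real roots, and
\begin{equation}\label{eq:beta}
\langle\omega_0,\beta_i^\vee\rangle=1,\qquad(\beta_i,\beta_j)=c+(e_i,e_j)=2\delta_{ij}.
\end{equation}

\begin{lem}\label{lem:y}
The weight components of $h$ have degree at most $1$. The sum of those of degree $1$ is $y=y_1+\dots+y_\ell$, with $0\ne y_i\in\eg_{-\beta_i}$.
\end{lem}

\begin{proof}
A weight $\mu$ of $V$ satisfies $\deg\mu\le\deg e_1=1$ and $(\mu,\mu)\le(e_1,e_1)=2-c$. If $\mu$ occurs in $h$, it is trivial on $T\cap H$, so $\mu=\sum a_ie_i$ with $a_i\in\mathbb Z$. If moreover $\deg\mu=\sum a_i=1$, then $(\mu,\mu)=2\sum a_i^2-c$. Hence $\sum a_i^2\le1$, and $\mu$ is one of the $e_i$.

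By (H2) the $T$-weight components of $h$ are also its $S$-weight components, so $N_H(S)$ permutes them. The weight $e_1$ occurs by (H1). Therefore every $e_i$ occurs, by (H3).
\end{proof}

By \eqref{eq:beta}, the weights
$$\mu_i=\omega_0-\beta_1-\dots-\beta_i=\omega_0-i\delta+\eps_i\qquad(0\le i\le\ell,\ \eps_0=0)$$
are extremal. Let $w_\Delta$ be the longest element of $W$. From now on $\Sch$ is the Schubert variety of the extremal weight $w_\Delta\mu_\ell$. It is $G$-stable, and it is the variety $\Sch_\tau$ of \cite{CLM}. For $J\subset\{1,\dots,\ell\}$ put $z_J=(\prod_{j\in J}y_j)z$, and write $z_i$ for $z_{\{1,\dots,i\}}$.

\begin{lem}\label{lem:point}
The $y_j$ commute, and $z_J$ is a nonzero extremal vector of weight $\omega_0-\sum_{j\in J}\beta_j$. We have $\exp(y)z=\sum_Jz_J$, and this vector lies on the cone over $\Sch$.
\end{lem}

\begin{proof}
For $i\ne j$ the difference $\beta_i-\beta_j=e_j-e_i$ is not a root. Otherwise it would be a root of $\mathfrak g$ with restricted root $2(e_j-e_i)$, against Lemma \ref{lem:coord} iii). Since also $(\beta_i,\beta_j)=0$, the copy of $\mathfrak{sl}_2$ attached to $\beta_i$ acts trivially on $\eg_{\pm\beta_j}$. So these $\ell$ copies commute. By \eqref{eq:beta}, $z$ generates the $SL_2^\ell$-module $(\mk^2)^{\otimes\ell}$, with basis the $z_J$. This gives all but the last assertion.

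The $SL_2^\ell$-orbit of $[z]$ is $(\mathbb P^1)^\ell$, and it contains $[\exp(y)z]$. The orbit of $[z_\ell]$ under the root subgroups of $\beta_1,\dots,\beta_\ell$ is dense in it. These subgroups lie in $\eB$, and $[z_\ell]\in\Sch$ because $\Sch$ is $G$-stable. Hence $(\mathbb P^1)^\ell\subset\Sch$.
\end{proof}

\begin{lem}\label{lem:dim}
$\dim\Sch\le\dim G/H$.
\end{lem}

\begin{proof}
For a weight $\nu$ let $N(\nu)$ be the number of $\alpha\in\Phi^+$ with $\langle\nu,\alpha^\vee\rangle<0$. If $N(\nu)>0$, some simple reflection of $W$ lowers it by one. Since $\mu_i|_{\mathfrak t}=\eps_i$ is dominant, it follows that
\begin{equation}\label{eq:d}
d(\nu)\le d(\mu_i)+N(\nu)\qquad\text{for }\nu\in W\mu_i.
\end{equation}
Let $m$ be the number of roots $\alpha$ with $\tal=e_a-e_b$; by (H3) it is the same for all $a\neq b$. Let $r$ be the number of positive roots with $(\alpha,\eps_\ell)>0$. By Lemma \ref{lem:coord} these are exactly the positive roots for which $\tal$ is neither $0$ nor some $e_a-e_b$. So (H4) reads
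$$\dim G/H=\ell+m\binom\ell2+r.$$

For $i\ge1$ we have
$$s_{\alpha_0}\mu_i=\omega_0-(i-1)\delta+e_2+\dots+e_i\in W\mu_{i-1}.$$
By Lemma \ref{lem:coord}, the positive restricted roots pairing negatively with $e_2+\dots+e_i$ are $e_1-e_2,\dots,e_1-e_i$. Thus $N(s_{\alpha_0}\mu_i)=(i-1)m$, and \eqref{eq:d} gives $d(\mu_i)\le d(\mu_{i-1})+(i-1)m+1$. Summing over $i$, we get $d(\mu_\ell)\le\ell+m\binom\ell2$. Finally $N(w_\Delta\mu_\ell)=r$, so $\dim\Sch=d(w_\Delta\mu_\ell)\le d(\mu_\ell)+r\le\dim G/H$.
\end{proof}

\section{The equations of $G/H$}\label{sec:equations}

We now define $\varphi$, identify its leading part, and deduce the main theorem.

\subsection{The homomorphism $\varphi$ and its leading part}
For $x\in V$ the formal sum $\exp(x)z$ has one term in each depth, so any $f\in\mathsf S(Z^*)$ can be evaluated on it. The ideal $I$ vanishes there, because $(\exp(x)z)^{\otimes m}=\exp(x)(z^{\otimes m})$. We can therefore define $G$-equivariant ring homomorphisms $\varphi:\Gamma\to A$ and $\bphi:\Gamma\to\mk[G]$ by
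$$\varphi(f)(g)=f\bigl(\exp(gh)z\bigr),\qquad\bphi(f)(g)=f\bigl(\exp(gy)z\bigr)=f\bigl(g\exp(y)z\bigr).$$
The first is the homomorphism of \cite{CLM}. Both send $f_0$ to $1$.

If $f$ has depth $n$, then $x\mapsto f(\exp(x)z)$ is a homogeneous polynomial of degree $n$ on $V$. Expand $h$ in weight vectors and apply Lemma \ref{lem:y}. We find that
\begin{equation}\label{eq:lead}
\varphi(f)\in A_{\le n},\quad\text{and its component of degree $n$ is }\bphi(f).
\end{equation}
In particular $\bphi$ takes values in $\bar A$.

\begin{teo}\label{teo:gr}
The map $\bphi$ induces an isomorphism from $C=\Gamma_\Sch/(f_0-1)$ to $\bar A$.
\end{teo}

\begin{proof}
By Lemma \ref{lem:point} the vectors $g\exp(y)z$ lie on the cone over $\Sch$, so $\bphi$ factors through $C$.

Let $z_i^*\in Z_i^*$ be the weight vector dual to $z_i$. It is extremal and its $T$-weight $-\eps_i$ is antidominant, so it is a lowest weight vector for $G$. By Lemma \ref{lem:point}, $\bphi(z_i^*)(1)=1$. As $\mk[G]$ is a domain, $\prod_i\bphi(z_i^*)^{a_i}$ is a nonzero lowest weight vector of weight $-\sum a_i\eps_i$. Thus the image of $\bphi$ contains a copy of $V_\lambda^*$ for every $\lambda\in\Omega^+$. By Lemma \ref{lem:gr} the image is $\bar A$.

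In particular $\bar A$ is finitely generated, so $\dim_\mk A_{\le n}=\sum_{j\le n}\dim_\mk\bar A_j=O(n^{\dim\bar A})$. Counting monomials in a maximal algebraically independent subset of $A$ gives $\dim\bar A\ge\dim A$. On the other hand $C$ is the coordinate ring of $\Sch\cap\{f_0\ne0\}$. It is therefore a domain, and $\dim C\le\dim A$ by Lemma \ref{lem:dim}. A proper quotient of $C$ has smaller dimension, so the surjection $C\to\bar A$ is injective.
\end{proof}

\subsection{Standard monomials and straightening relations}\label{ssec:relations}
In this subsection $\mF$ may be any basis of weight vectors satisfying (S1)--(S3) for $\Sch$. Put $\mF_0=\mF(\Sch)\smallsetminus\{f_0\}$ and $g_f=\varphi(f)$.

\begin{teo}\label{teo:smt}
The standard monomials in $\mF_0$ of depth at most $n$ are mapped by $\varphi$ to a basis of $A_{\le n}$. Hence the standard monomials in $\mG$ form a basis of $A$.
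\end{teo}

\begin{proof}
Since $f_0\le f$ for all $f$, property (S2) says that the standard monomials in $\mF_0$ form a basis of $\Gamma_\Sch$ over $\mk[f_0]$. So they form a basis of $C$ over $\mk$. By Theorem \ref{teo:gr}, those of depth $n$ are mapped by $\bphi$ to a basis of $\bar A_n\simeq A_{\le n}/A_{\le n-1}$. Now use \eqref{eq:lead} and induction on $n$.
\end{proof}

Let $\mk[u]$ be the polynomial ring in variables $u_f$, $f\in\mF_0$, with $\deg u_f=n_f$. Define $\psi:\mk[u]\to A$ by $\psi(u_f)=g_f$. Order the monomials of $\mk[u]$ first by degree and then by $<_t$; this is a monomial order $\prec_t$.

To each $p\in\mF$ we attach a polynomial $F_p$ with $\psi(F_p)=\varphi(p)$. Put $F_p=u_p$ for $p\in\mF_0$, and $F_{f_0}=1$. Any other $p$ vanishes on $\Sch$, so $\bphi(p)=0$ and $\varphi(p)\in A_{\le n_p-1}$ by \eqref{eq:lead}. By Theorem \ref{teo:smt} we can then take $F_p$ of degree less than $n_p$, and any such choice will do. For $f,f'\in\mF_0$ not comparable, let $\hat R_{f,f'}$ be the result of substituting $F_p$ for every $p$ in $R_{f,f'}$.

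\begin{teo}\label{teo:rel}
The $\hat R_{f,f'}$ are straightening relations: they lie in $\ker\psi$, and $\hat R_{f,f'}-u_fu_{f'}$ is a combination of monomials $\prec_t u_fu_{f'}$. They generate $\ker\psi$.
\end{teo}

\begin{proof}
We have $\psi(\hat R_{f,f'})=\varphi(R_{f,f'})=0$. Every monomial $pp'$ of $P_{f,f'}$ has depth $n_f+n_{f'}$. If $p$ or $p'$ lies outside $\mF(\Sch)$, then $F_pF_{p'}$ has smaller degree than $u_fu_{f'}$. Otherwise $F_pF_{p'}$ is a monomial of the same degree as $u_fu_{f'}$. It is obtained from $pp'$ by deleting any factor $f_0$, which can only lower it for $<_t$, and $pp'<_tff'$ by (S3). This proves the first assertion.

Every nonstandard monomial is divisible by some $u_fu_{f'}$ with $f,f'$ not comparable. By induction on $\prec_t$, every polynomial is congruent modulo the $\hat R_{f,f'}$ to a combination of standard monomials. If the polynomial lies in $\ker\psi$, this combination is zero by Theorem \ref{teo:smt}.
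\end{proof}

\subsection{The choice of the generators}
It remains to prove part iii) of the main theorem. For $0\le n\le\ell$ let $M_n\simeq V_{\eps_n}^*$ be the $G$-submodule of $Z_n^*$ generated by $z_n^*$. Put $M=M_1\oplus\dots\oplus M_\ell$. Let $K\subset Z^*$ be the space of linear forms vanishing on $\Sch$; by (S2) it is spanned by $\mF\smallsetminus\mF(\Sch)$.

\begin{prp}\label{prp:adapt}
The map $\varphi$ sends $M$ isomorphically onto $\mV^*$, and $Z^*=\mk f_0\oplus M\oplus K$. Replacing each $f\in\mF_0$ by its component $\tilde f$ in $M$, and keeping the order, gives a basis of weight vectors which again satisfies {\rm(S1)--(S3)} for $\Sch$. For this basis $\mG$ is a basis of $\mV^*$.
\end{prp}

\begin{proof}
Since $\bphi(z_n^*)\ne0$, we have $\varphi(M_n)=V_{\eps_n}^*$ and $M_n\cap K=0$. Now let $f\in Z_n^*$. By Theorem \ref{teo:gr}, $f\in K$ if and only if the function
$$\bphi(f)(g)=\Bigl\langle f,\ g\sum_{|J|=n}z_J\Bigr\rangle$$
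is zero. This always holds for $n>\ell$. For $n\le\ell$ the lines $\mk z_J$ with $|J|=n$ are $W$-conjugate, so they lie in the copy of $V_{\eps_n}$ generated by $z_n$. Hence $K\cap Z_n^*$ has codimension at most $\dim M_n$ in $Z_n^*$, and the decomposition follows. The $\tilde f$ then form a basis of $M$.

The summands are spanned by weight vectors. So $\tilde f-f$ is a combination of elements of $\mF\smallsetminus\mF(\Sch)$ with the weight of $f$. By (S4), a standard monomial in the new basis equals the corresponding old one plus monomials smaller for $<'$, and these straighten to smaller standard monomials. Only finitely many monomials have a given weight and number of factors. The transition matrix is therefore unitriangular, and (S1) is preserved. Properties (S2) and (S3) depend only on restrictions to $\Sch$, which have not changed.
\end{proof}

Theorems \ref{teo:smt} and \ref{teo:rel} apply to the new basis, so the main theorem is proved.

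\begin{oss}
One can also obtain generators in $\mV^*$ without (S4). Keep the path basis and its Pl\"ucker relations, and put $g_f=\varphi(\tilde f)$. This has the same leading form as $\varphi(f)$, so for $f\in\mF_0$ one can take $F_f$ equal to $u_f$ plus terms of lower degree. The proofs of Theorems \ref{teo:smt} and \ref{teo:rel} use nothing more.
\end{oss}

\begin{oss}
The Richardson variety $\mathcal R$ of \cite{CLM} is the hyperplane section $f_0=0$ of $\Sch$, with ring $\Gamma_{\mathcal R}=\Gamma_\Sch/(f_0)$. A graded $G$-stable complement of $f_0\Gamma_\Sch$ in $\Gamma_\Sch$ maps isomorphically onto both $\Gamma_{\mathcal R}$ and $C$. So the $G$-module isomorphism $\Gamma_{\mathcal R}\simeq\mk[G/H]$, which is an input in \cite{CLM,CM2}, follows here from Theorem \ref{teo:gr} and Lemma \ref{lem:gr}.
\end{oss}

\section{Type $\mathsf A$}\label{sec:finite}

Suppose that $\tPhi$ is of type $\mathsf A$ and $\Omega$ is its weight lattice, so that $c=2/(\ell+1)$. We recover the explicit presentation of \cite[\S6]{CLM}.

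\begin{cor}
We have $\mF=\mF_0\cup\{f_0,f_1\}$ for a $G$-invariant element $f_1$. After rescaling $f_1$, the map $\varphi$ induces an isomorphism $\Gamma/(f_0-1,f_1-1)\simeq\mk[G/H]$.
\end{cor}

\begin{proof}
The weight $e_{\ell+1}=-\eps_\ell$ lies in $\tW e_1$, and \eqref{eq:beta} remains true with $\beta_{\ell+1}=\delta-e_{\ell+1}$ included. So $\mu=\omega_0-\beta_1-\dots-\beta_{\ell+1}=\omega_0-(\ell+1)\delta$ is extremal. It vanishes on $\mathfrak t$ and $\langle\mu,\alpha_0^\vee\rangle=-1$, so it is the lowest weight of $Z$. Thus $Z$ is the direct sum of the line of weight $\mu$ and the $\eB$-module generated by the line of weight $s_{\alpha_0}\mu=\omega_0-\ell\delta-e_1=w_\Delta\mu_\ell$. This module is the span of the cone over $\Sch$. Hence $K$ is a line $\mk f_1$, on which $G$ acts trivially, and $\varphi(f_1)$ is a constant $a$.

Take $F_{f_1}=a$. The ring $\Gamma/(f_0-1,f_1-a)$ is generated by $\mF_0$ and satisfies the relations $\hat R_{f,f'}$, so $\varphi$ maps it isomorphically onto $A$ by Theorem \ref{teo:rel}. If $a$ were zero, this ring would be graded by depth, and its elements of positive depth would span a $G$-stable maximal ideal. This is impossible, since $G$ has no fixed point on $G/H$.
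\end{proof}

\end{document}
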